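\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bk}{\mathbf k}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Fluctuations for internal DLA\\ without the abelian property.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study internal diffusion limited aggregation (DLA) on a cylinder when the explorers do not all follow one Markov chain on the sites, so that the abelian property is lost. For any finite mixture of centered random walks, in any dimension, we prove that the front stays logarithmically flat for polynomially long times, and we identify the Gaussian limit of its fluctuations. In dimension three or more, a logarithmic bound also holds for a class of explorers with unbounded memory. For arbitrary explorers, the fluctuations are at most those of independent teeth, up to a logarithm. The proofs follow the discrepancy created by one extra site, whose motion preserves the exit measure of the cluster.
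\end{abstract}

\section{Introduction}

For $d\ge2$ and $N\ge2$, let $\T=(\Z/N\Z)^{d-1}$ and $M=|\T|=N^{d-1}$. A site $z$ of the cylinder $\T\times\Z$ has a horizontal position $X(z)$ and a level $Y(z)$. For a real $y$, we set $\cH(y)=\{z:\ Y(z)\le y\}$.

An \emph{explorer} is a random sequence of sites $\gamma=(\gamma_n)_{n\ge0}$ which starts at level $0$, climbs at most one level per step, and reaches every positive level. We always assume that its law is invariant under horizontal translations. Independent explorers are launched at the times of a Poisson process of rate $M$. The cluster starts from $A_0=\cH(0)$, and each explorer settles instantly on the first site of its path which is not in the cluster. We call $A_t$ the cluster at time $t$. On average it gains $M$ sites per unit time, and we ask how far it is from $\cH(t)$.

When the explorers are simple random walks, this is internal DLA, which goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. The simulations of \cite{MD} showed that the front is only logarithmically rough. Krug and Meakin \cite{KM} explained this by a linearized equation in which a perturbation of wave number $\bk$ decays at a rate proportional to $|\bk|$. Their argument is macroscopic, and so it predicts the same behavior for a whole class of models.

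The rigorous theory is more special. For a point source in $\Z^d$, Lawler, Bramson and Griffeath \cite{LBG} found the limit shape. Asselah and Gaudilli\`ere \cite{AG1,AG2} and Jerison, Levine and Sheffield \cite{JLS1,JLS2} bounded the error by a logarithm in the plane, and by its square root in higher dimension. On the two dimensional cylinder, the fluctuations converge to the Gaussian free field \cite{JLS3}, and the logarithmic bound persists for polynomial times \cite{LS}. Bou-Rabee, Silvestri and Yadin \cite{BSY} recently extended the Gaussian limit to transitive bases. The comb is different: Asselah and Rahmani \cite{AR} bounded its fluctuations by those of independent teeth, that is, by the square root of the length of a tooth times a logarithmic factor.

In all these works, the explorers follow a single Markov chain. Two explorers at the same site can then exchange their futures, which is the \emph{abelian property}. Also, the centered sum of a harmonic function over the cluster is a martingale. Both tools disappear as soon as there are two species of random walks. For instance, send one explorer of each species. The first settles on a uniform site of level $1$, so the law of the cluster is decided by the species of the second, and the order matters. Moreover, a function which is harmonic for one species is in general not harmonic for the other. A shape theorem for another non-abelian variant is proved in \cite{BDKL}, but we know of no published logarithmic bound without these two tools.

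We show that neither tool is needed. Our first result makes no further assumption on the explorers, and says that the behavior of independent teeth is essentially the worst possible.

\begin{theorem}\label{theo-all}
There are universal constants $c,C>0$ such that, for any law of the explorers and any $T,w\ge1$,
\[
P\big(\cH(t-w)\subset A_t\subset\cH(t+w)\ \text{ for all }t\le T\big)
\ge1-CMT^2\exp\Big(-\frac{cw^2}{T+w}\Big).
\]
\end{theorem}

The order $\sqrt T$ is attained by explorers which go straight up, since the columns then have independent Poisson heights. For Markov explorers, bounds of this type appear in \cite{KL,BSY}.

We now consider two classes of diffusive explorers. The parameters $J,\alpha_j,p_j$ and $K$ below do not depend on $N$.

\begin{itemize}
\item[\textbf{(S)}] \emph{Several species.} The explorer draws a species $j\in\{1,\dots,J\}$ with probability $\alpha_j>0$. It then performs a random walk with step law $p_j$ from a uniform site of level $0$. Each $p_j$ is centered, has finite support in $\Z^{d-1}\times\{-1,0,1\}$, and charges the $2d$ unit vectors.
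\item[\textbf{(M)}] \emph{Memory.} The explorer is adapted to a filtration in which $Y(\gamma_n)$ is a martingale with steps in $\{-1,0,1\}$. There is a constant $K$ such that the following holds for all integers $1\le\ell\le r\le N$. Whenever the explorer stands $r$ levels below a site $z$, the conditional probability that it goes on to visit $z$ before level $Y(z)+\ell$ is at most $K\ell/r^2$.
\end{itemize}

\begin{example}\label{ex-memory}
Let $d\ge3$. Let $(W_n,Y_n)$ be any process on the cylinder such that $Y_n$ is a simple random walk from $0$ in the filtration of the pair. The horizontal part $W_n$ may have a drift, make long jumps and depend on the whole past. Let $\xi_n$ be an independent lazy simple random walk on $\T$ with a uniform starting point. Then $\gamma_n=(W_n+\xi_n,Y_n)$ satisfies (M), with $K$ depending only on $d$. This is checked in the Appendix.
\end{example}

Here is our main result.

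\begin{theorem}\label{theo-log}
Assume {\rm(S)} or {\rm(M)}. For any $m\ge1$ there is a constant $C$ such that, for $N$ large, with probability at least $1-N^{-m}$,
\[
\cH(t-C\log N)\subset A_t\subset\cH(t+C\log N)\qquad\text{for all }t\le mN\log N.
\]
\end{theorem}

At much later times, the Poisson fluctuations of the number of explorers exceed this bound. We then center the cluster at its mean level $\bar t=|A_t\setminus\cH(0)|/M$.

\begin{theorem}\label{theo-long}
Assume {\rm(S)}. For any $m\ge1$ there is a constant $C$ such that, for $N$ large, with probability at least $1-N^{-m}$,
\[
\cH(\bar t-C\log N)\subset A_t\subset\cH(\bar t+C\log N)\qquad\text{for all }t\le N^m.
\]
\end{theorem}

Finally, we derive the linear equation of \cite{KM} for a mixture. For $\bk\in\Z^{d-1}\setminus\{0\}$, let $\lambda_j(\bk)$ be the root with positive real part of the quadratic equation
\begin{equation}\label{def-lambda}
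\sum_{(x,y)}p_j(x,y)\,\big(2\pi i\,\bk\cdot x+\lambda y\big)^2=0,
\end{equation}
and set $\lambda(\bk)=\sum_j\alpha_j\lambda_j(\bk)$. For the simple random walk, the root is $2\pi|\bk|$. Let $B_\bk$ be complex Brownian motions with $E|B_\bk(1)|^2=1$, independent except for the relation $B_{-\bk}=\overline{B_\bk}$.

\begin{theorem}\label{theo-gauss}
Assume {\rm(S)}. As $N\to\infty$, in the sense of finite dimensional distributions in $\bk\ne0$ and $\tau\ge0$,
\[
N^{-d/2}\sum_{z\in A_{\tau N}\setminus\cH(0)}e^{2\pi i\,\bk\cdot X(z)/N}
\ \Longrightarrow\ \int_0^\tau e^{-\lambda(\bk)(\tau-\sigma)}\,dB_\bk(\sigma).
\]
\end{theorem}

\begin{remark}
For one simple random walk, this is the Gaussian free field of \cite{JLS3,BSY}. For any single walk, $\operatorname{Re}\lambda$ is a euclidean norm. For a mixture it is a sum of euclidean norms, which in general is not euclidean when $d\ge3$. The limit is then a Gaussian field which no single walk of the class (S) produces.
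\end{remark}

\begin{remark}
Our results have three limitations. We use horizontal invariance to compute expectations, and so we do not treat a point source. In dimension $d\ge3$ we obtain $\log N$, whereas the simple random walk suggests $\sqrt{\log N}$. Lastly, diffusive explorers satisfy (M) only when $d\ge3$, so unbounded memory in the plane remains open.
\end{remark}

Let us describe the method. Add one site to the cluster, and keep the same explorers. The two clusters then differ by exactly one site at all later times, and we call this site the \emph{second-class explorer}. Its motion is complicated, since it takes on the species or the memory of each explorer which displaces it. However, given the whole history of the cluster, it maps the exit measure at one time exactly onto the exit measure at any later time (Lemma~\ref{lem-inv}). Thus, once a deep excursion has spread its law over the front, this law cannot concentrate again. This bounds the influence of each explorer, and shows that a front which is flat to precision $w$ is in fact flat to precision $w/2$, as long as $w$ is large compared with $\log N$.

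Several ingredients are borrowed. The coupling is the usual one for second-class particles. In the abelian case, the fact that one explorer changes only a bounded number of sites is combined with the Efron--Stein inequality in \cite{BSY}. Bounding a variance through a walk in an evolving environment is in the spirit of the Helffer--Sj\"ostrand representation \cite{NS}. Stopping explorers on a boundary is classical \cite{LBG,AG1,AR}, a self-improving bound on the error is the strategy of \cite{JLS1}, and Lemma~\ref{lem-mix} plays the role of a one-block estimate \cite{GPV}.

Section~\ref{sec-prelim} introduces the second-class explorer and two ways of counting occupied sites. Section~\ref{sec-ld} shows that these counts are concentrated. Section~\ref{sec-fluct} deduces the inner and outer bounds, and proves Theorems~\ref{theo-all} and~\ref{theo-log}. Theorems~\ref{theo-long} and~\ref{theo-gauss} are proved in Sections~\ref{sec-long} and~\ref{sec-gauss}. The estimates on a single walk are in the Appendix.

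\section{Preliminaries.}\label{sec-prelim}

\subsection{Notation}

A \emph{cluster} is the union of $\cH(0)$ and a finite set. The first site of a path $\gamma$ outside a cluster $A$ is denoted $e(A,\gamma)$. Let $\mu$ be $M$ times the law of an explorer, so that the explorers form a Poisson process of intensity $dt\,\mu(d\gamma)$. Its filtration is $(\cF_t)$. The \emph{exit measure} of $A$ is
\[
\omega_A(z)=\mu\big(\gamma:\ e(A,\gamma)=z\big).
\]
It has mass $M$, and $\omega_A(z)$ is the rate at which $z$ is added to $A$. We write $\omega_t$ for $\omega_{A_t}$, and $T_y$ for the time at which the site $y$ is filled. Under (S), $\mu^j$ and $\omega^j_A$ are the same objects for species $j$ alone, so that $\mu=\sum_j\alpha_j\mu^j$.

For $k\ge0$, let $\gamma^{(k)}$ be the first site of $\gamma$ at level $k$. By horizontal invariance,
\begin{equation}\label{uniform}
\mu\big(\gamma^{(k)}=z\big)=1\qquad\text{for every site $z$ of level $k$.}
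\end{equation}
For an integer $w\ge2$, we define the event
\[
\cG_w[s,t]=\big\{\cH(u-w)\subset A_u\subset\cH(u+w)\ \text{ for all }u\in[s,t]\big\}.
\]
On this event, any exit site of $A_u$ has its level in $(u-w,u+w+1]$. The constants $c,C$ change from line to line. They depend only on $d$, on the parameters in (S) or (M), and on $m$ when it appears.

\subsection{On the second-class explorer.}

Let $A$ be a cluster and $z\notin A$. From time $s$ on, grow one cluster $(A_u)$ from $A$ and another from $A\cup\{z\}$, with the same explorers. An explorer which leaves $A$ at a site other than $z$ settles on that site in both clusters. An explorer which leaves $A$ at $z$ settles there in the smaller cluster, and goes on to $e(A\cup\{z\},\gamma)$ in the larger one. By induction, the larger cluster is always $A_u\cup\{Z_u\}$ for a single site $Z_u\notin A_u$. In particular, the growth is monotone in the initial cluster.

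We call $Z_u$ the second-class explorer, and write $P_{s,A,z}$ for the law of the coupling. Let $\cA$ be the $\sigma$-field generated by the whole process $(A_u)$.

\begin{lemma}\label{lem-inv}
Given $\cA$, the explorers are independent, and the one which fills $y$ has the law of an explorer conditioned on $e(A_{T_y-},\gamma)=y$. Moreover, for $u\ge s$ and any site $z'$,
\begin{equation}\label{invariance}
\sum_z\omega_A(z)\,P_{s,A,z}\big(Z_u=z'\mid\cA\big)=\omega_u(z').
\end{equation}
\end{lemma}

\begin{proof}
Fix the launching times. The event that the first $n$ explorers settle on $y_1,\dots,y_n$ is the intersection of the events $e(A\cup\{y_1,\dots,y_{i-1}\},\gamma^i)=y_i$, where $\gamma^i$ is the $i$-th explorer. Each of these events involves a single explorer, which gives the first claim.

Thus, given $\cA$, the process $Z$ is a Markov chain. It waits at $y$ until time $T_y$, and then jumps to $e(A_{T_y},\gamma)$, where $\gamma$ is the explorer which fills $y$. For any cluster $A'$ and any $z'\ne y$,
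\[
\omega_{A'\cup\{y\}}(z')=\omega_{A'}(z')+\mu\big(e(A',\gamma)=y,\ e(A'\cup\{y\},\gamma)=z'\big).
\]
This is \eqref{invariance} across one growth step, and we conclude by induction.
\end{proof}

Each jump of $Z$ follows a piece of the path of an explorer. We concatenate these pieces into the \emph{trajectory} of $Z$. The conditioning in Lemma~\ref{lem-inv} concerns only what an explorer did before its piece begins. Therefore, under (S) or (M), the level along the trajectory is a martingale with steps in $\{-1,0,1\}$, and this remains true given $\cA$. Once its zero steps are removed, it is a simple random walk, possibly stopped.

\subsection{On two counts.}\label{sec-counts}

Fix a time $t$ and an integer $a\ge2$. The first count will detect holes, and the second will detect fingers.

\paragraph{Inner counts.} Let $z_0$ be a site of level $k\ge1$, and let $B$ be the half-column made of $z_0$ and the sites above it. Modify each explorer so that it goes straight up after reaching level $k$, and let $(A^k_u)$ be the resulting cluster. The inner count of $z_0$ is
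\[
F=|A^k_t\cap B|.
\]
When we deal with an inner count, the exit measure and the second-class explorer are those of the modified process. We set $R=\ind\{Z_t\in B\}$.

\paragraph{Outer counts.} Let $\Gamma$ be a set of $4a$ sites. Its outer count is
\[
F=\frac1a\int_t^{t+a}|A_u\cap\Gamma|\,du.
\]
For a second-class explorer started at time $s$, we set $R=\frac1a\int_{s\vee t}^{t+a}\ind\{Z_u\in\Gamma\}\,du$.

\medskip
In both cases, $R$ is the increase of $F$ caused by the extra site. We define the \emph{influence}
\[
\varphi_s(A,z)=E_{s,A,z}[R]\in[0,1],
\]
and set it to $0$ once $F$ is determined. For every cluster $A$ and every time $s$,
\begin{equation}\label{mass}
\sum_z\omega_A(z)\,\varphi_s(A,z)\le4.
\end{equation}
Indeed, for an inner count, \eqref{invariance} shows that the sum is the expected exit measure of $B$ at time $t$. This is at most $1$ by \eqref{uniform}, since a modified explorer enters $B$ only if $\gamma^{(k)}=z_0$. For an outer count, the sum equals $\frac1aE\int_{s\vee t}^{t+a}\omega_u(\Gamma)\,du$. The expected integral is the mean number of sites of $\Gamma$ filled during this period, so it is at most $4a$.

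Suppose that the process starts at a time $s_0\le t$. The martingale $E[F\mid\cF_s]$ jumps by $\varphi_s(A_{s-},z)$ when $z$ is added, and is continuous otherwise. By \eqref{mass}, its total predictable quadratic variation satisfies
\begin{equation}\label{bracket}
\langle F\rangle=\int_{s_0}^{t+a}\sum_z\omega_s(z)\,\varphi_s(A_s,z)^2\,ds
\le4\int_{s_0}^{t+a}\max_{z:\,\omega_s(z)>0}\varphi_s(A_s,z)\,ds.
\end{equation}
The jumps are bounded by $1$. Freedman's inequality \cite{F}, in its continuous time form \cite{vdG}, then states that for all $x,v>0$,
\begin{equation}\label{freedman}
P\big(|F-E[F\mid\cF_{s_0}]|\ge x,\ \langle F\rangle\le v\big)\le2\exp\Big(-\frac{x^2}{2(v+x)}\Big).
\end{equation}

\subsection{On a single random walk.}

The following estimates are standard, and are proved in the Appendix.

\begin{lemma}\label{lem-walk}
Consider a walk of species $j$, as in {\rm(S)}.

{\rm(i)} If it starts $r\ge1$ levels below level $n$, the probability that it first reaches level $n$ at a given site differs from $1/M$ by at most $Cr^{1-d}$.

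{\rm(ii)} Let $\chi_j$ be the characteristic function of its horizontal displacement when it first climbs one level. For fixed $\bk\ne0$ and $N$ large, $\chi_j(2\pi\bk/N)=e^{-q_j}$, where $\operatorname{Re}q_j\ge0$ and $Nq_j\to\lambda_j(\bk)$.

{\rm(iii)} Let $v\ne z$ be sites of $\Z^d$ and $r=|z-v|$. The walk started at $v$ first leaves the open euclidean ball $B(v,r)$ at $z$ with probability at least $cr^{-C}$.
\end{lemma}

\section{Large Deviations.}\label{sec-ld}

In this section we assume (S) or (M). We fix an integer $w\ge2$ and a count $F$ at time $t$. If $F$ is an inner count, we assume that its level satisfies $k\ge t-w$. We set $t_0=t-3w$.

The processes $A$ and $A^k$ agree up to the first time a site of level $k$ is filled, this time included. Since $k>t_0+w+1$, the event $\cG_w[s_0,t_0]$ is the same for both processes. On this event no explorer reaches level $k$ before time $t_0$, and the modification plays no role until then.

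\subsection{On the influence of one explorer.}

For $s\le t_0$, define
\[
\Lambda(s)=\sup E_{s,A,z}\big[R\,;\ \cG_w[s,t_0]\big],
\]
where the supremum is over all clusters $A$ and all $z\notin A$ with $Y(z)\le s+w+1$.

\begin{proposition}\label{prop-influence}
Let $g(h)=1/h+w^2/h^2$. For $s<t_0$,
\[
\Lambda(s)\le C\,g\big((t_0-s)\wedge N\big).
\]
\end{proposition}

\begin{proof}
We claim that for any integer $h$ with $16w\le h\le N/4$ and $s+3h\le t_0$,
\begin{equation}\label{recursion}
\Lambda(s)\le Cg(h)+\tfrac56\,\Lambda(s+3h).
\end{equation}
This implies the proposition. Indeed, let $L(s)=(t_0-s)\wedge N$ and $h=\lfloor L(s)/50\rfloor$. If $h<16w$, then $g(L(s))\ge c$, and we use $\Lambda\le1$. Otherwise $L(s+3h)\ge0.94\,L(s)$, and \eqref{recursion} gives
\[
\frac{\Lambda(s)}{g(L(s))}\le C+\frac{5}{6\,(0.94)^2}\,\frac{\Lambda(s+3h)}{g(L(s+3h))}.
\]
The coefficient on the right is less than $1$, so the ratio is bounded.

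We now prove \eqref{recursion}. Fix $A$ and $z$, and let $y_0=Y(z)$. We may assume that $\cH(s-w)\subset A$, so that $s-w<y_0\le s+w+1$.

\paragraph{A deep excursion.} Let $\cD$ be the event that the trajectory reaches level $y_0-h$ before level $y_0+h$, that it does so during a jump at a time $u\le s+2h$, and that $\cG_w[s,u]$ holds. Let $\cD^+$ be the event that it reaches $y_0+h$ before $y_0-h$. Each of these events has probability at most $1/2$. On $\cG_w[s,s+2h]$ we have $Y(Z_{s+2h})>s+2h-w\ge y_0+h$. Therefore
\begin{equation}\label{dichotomy}
\cG_w[s,s+2h]\subset\cD\cup\cD^+.
\end{equation}

On $\cD$, condition on everything up to the step at which level $y_0-h$ is reached. Let $\nu$ be the conditional law of the site $Z_u$ where the current jump ends. The cluster $A_u$ contains $\cH(n)$ with $n=\lfloor u-w\rfloor\vee0$, and the trajectory stands at least $h-2w-2\ge h/2$ levels below level $n$.

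\paragraph{Case (S).} Let $j$ be the species of the current explorer. By Lemma~\ref{lem-walk}(i), it returns to level $n$ at any given site with probability at most $C/h$. By \eqref{uniform}, the measure $\omega^j_u$ is the sum, over the sites $v$ of level $n$, of the exit laws of $A_u$ from $v$. Hence
\[
\nu\le\frac Ch\,\omega^j_u\le\frac{C}{\alpha_jh}\,\omega_u.
\]
We set $\cD'=\cD$. By the Markov property at time $u$ and \eqref{mass},
\[
E[R\,;\cD']=E\Big[\sum_{z'}\nu(z')\,\varphi_u(A_u,z')\,;\ \cD\Big]\le\frac Ch.
\]
By \eqref{dichotomy}, $P(\cG_w[s,s+3h]\setminus\cD')\le1/2$.

\paragraph{Case (M).} Here $\nu$ need not be dominated by $\omega_u$. A possible endpoint $z'$ of the jump lies $r$ levels above the current position, with $h/2\le r\le4h$. It must be reached before level $Y(z')+2w+2$. Thus (M) gives
\begin{equation}\label{nu-bound}
\max_{z'}\nu(z')\le Cw/h^2.
\end{equation}
Define
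\[
I(z')=\int_u^{u+2w+1}\omega_{u'}(z')\,du',\qquad\cD'=\cD\cap\{I(Z_u)\ge1\}.
\]
The event $\cD'$ is determined by time $s+3h$. On $\cG_w[s,s+3h]$, the site $Z_u$ is filled by time $u+2w+1$. The probability that a given site is filled before its integrated rate reaches $1$ is at most $1-e^{-1}$. So, by \eqref{dichotomy},
\[
P\big(\cG_w[s,s+3h]\setminus\cD'\big)\le\tfrac12+\tfrac12(1-e^{-1})\le\tfrac56.
\]
A second-class explorer placed at $z'$ stays there as long as $z'$ is vacant, and $\omega_{u'}(z')=0$ afterwards. The Markov property at time $u'$ and \eqref{mass} then give
\[
\sum_{z'}E_{u,A_u,z'}\big[R\,I(z')\big]
=\int_u^{u+2w+1}E\Big[\sum_{z'}\omega_{u'}(z')\,\varphi_{u'}(A_{u'},z')\ \Big|\ \cF_u\Big]du'\le4(2w+1).
\]
Since $\ind_{\cD'}\le\ind_\cD\,I(Z_u)$, this and \eqref{nu-bound} yield $E[R\,;\cD']\le Cw^2/h^2$.

\paragraph{Conclusion.} On $\cG_w[s,s+3h]$, the level of $Z_{s+3h}$ is at most $s+3h+w+1$. The Markov property at time $s+3h$ gives, in both cases,
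\[
E\big[R\,;\cG_w[s,t_0]\big]\le E[R\,;\cD']+P\big(\cG_w[s,s+3h]\setminus\cD'\big)\,\Lambda(s+3h).
\]
This proves \eqref{recursion}.
\end{proof}

\subsection{Concentration of the counts.}

\begin{corollary}\label{cor-conc}
Assume that $a\le w$, that $\log N\le w\le N^{3/4}$, and that $t\le2mN\log N$. For the process started at a time $s_0\in[0,t]$ from any cluster,
\[
P\Big(\big|F-E[F\mid\cF_{s_0}]\big|\ge\frac a2\Big)\le2e^{-ca^2/w}+t\,P\big(\cG_w[s_0,t-3w]^c\big).
\]
\end{corollary}

\begin{proof}
Write $\cG=\cG_w[s_0,t_0]$. In \eqref{bracket}, we bound the influence by $1$ for $s\ge t_0-w$. For smaller $s$ and $\omega_s(z)>0$, we have
\[
\varphi_s(A_s,z)\le\Lambda(s)+P(\cG^c\mid\cF_s).
\]
Indeed, either $A_s\subset\cH(s+w)$, and then $Y(z)\le s+w+1$, or the last term equals $1$. By Proposition~\ref{prop-influence}, the integral of $\Lambda$ over $s\le t_0-w$ is at most
\[
C\int_w^Ng(L)\,dL+Ct\,g(N)\le C\Big(\log N+w+\frac{w^2\log N}{N}\Big)\le Cw.
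\]
Thus $\langle F\rangle\le Cw+4\int_{s_0}^tP(\cG^c\mid\cF_s)\,ds$. By Markov's inequality, the last integral exceeds $1$ with probability at most $tP(\cG^c)$. We conclude with \eqref{freedman}.
\end{proof}

\section{Inner and Outer Fluctuations.}\label{sec-fluct}

The two lemmas of this section hold for arbitrary explorers. We allow the process to start at a time $s_0\ge0$ from a random cluster, provided that its law is horizontally invariant and that it has $Ms_0$ sites above level $0$. Then
\begin{equation}\label{volume}
E\,|A_u\setminus\cH(0)|=Mu\qquad\text{for all }u\ge s_0,
\end{equation}
and the same holds for the modified clusters $A^k_u$. We fix $t\ge s_0$ and an integer $a\ge2$, and set $k_0=\lfloor t-a\rfloor\vee0$.

\subsection{The inner error.}

\begin{lemma}\label{lem-inner}
Let $z_0$ be a site of level $k\in[1,k_0]$, and let $F$ be its inner count. If $A_{s_0}\subset\cH(k-1)$, then
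\[
P(z_0\notin A_t)\le P(F\le EF-a).
\]
\end{lemma}

\begin{proof}
By induction on the explorers, $A^k_u\cap\cH(k)\subset A_u$. Indeed, suppose that a modified explorer settles on $y\in\cH(k)$. Up to then its path is the original one, and it runs through sites which are occupied in both clusters. So the original explorer also reaches $y$, and $y$ is occupied afterwards.

A modified explorer enters $B$ through $z_0$. Hence $z_0\notin A_t$ implies $F=0$. On the other hand, by horizontal invariance and \eqref{volume},
\[
EF=\frac1M\,E\,|A^k_t\setminus\cH(k-1)|\ge t-(k-1)\ge a.\qedhere
\]
\end{proof}

\subsection{The outer error.}

\begin{lemma}\label{lem-outer}
Assume that $A_{s_0}\subset\cH(k_0)$. Let $\varepsilon$ be such that $P(z\notin A_t)\le\varepsilon$ for each $z\in\cH(k_0)$, and $P(F\ge EF+a)\le\varepsilon$ for each outer count $F$. Then
\begin{equation}\label{sandwich}
P\big(\cH(k_0)\subset A_t\subset\cH(k_0+4a)\big)\ge1-2Mt\varepsilon.
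\end{equation}
\end{lemma}

\begin{proof}
We may assume that $t\varepsilon\le1$. The first inclusion fails with probability at most $Mt\varepsilon$.

Let $\Gamma$ be a deterministic set with exactly one site on each of the levels $k_0+1,\dots,k_0+4a$, and let $F$ be its outer count. By horizontal invariance and \eqref{volume},
\[
EF\le\frac1M\,E\,|A_{t+a}\setminus\cH(k_0)|\le t+a-k_0+k_0\varepsilon\le2a+2\le3a.
\]
If $\Gamma\subset A_t$, then $F=4a$. Therefore $P(\Gamma\subset A_t)\le\varepsilon$.

An explorer $\gamma$ launched at time $s$ settles above level $k_0+4a$ only if $A_{s-}$ contains the set
\[
\Gamma(\gamma)=\{\gamma^{(k)}:\ k_0<k\le k_0+4a\}.
\]
The explorer is independent of $A_{s-}$. So the mean number of such explorers up to time $t$ is at most
\[
\int_{s_0}^t\!\int P\big(\Gamma(\gamma)\subset A_{s-}\big)\,\mu(d\gamma)\,ds\le Mt\varepsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{theo-all} and \ref{theo-log}.}

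Take $s_0=0$, and set $p(a)=P(\cG_{5a}[0,T]^c)$. Since the cluster increases, $\cG_{5a}[0,T]$ holds as soon as the inclusions in \eqref{sandwich} hold at all integer times $t\le T+1$. Thus, if one value of $\varepsilon$ satisfies the hypotheses of Lemma~\ref{lem-outer} at all these times,
\begin{equation}\label{union}
p(a)\le2M(T+1)^2\varepsilon.
\end{equation}

For arbitrary explorers, \eqref{bracket} gives $\langle F\rangle\le4(T+1+a)$ for every count. By \eqref{freedman} and Lemma~\ref{lem-inner}, we can take $\varepsilon=2\exp(-ca^2/(T+a))$. Choosing $a=\lfloor w/5\rfloor$ proves Theorem~\ref{theo-all} for $w\ge10$. For $w<10$ the statement is trivial when $C$ is large.

Assume now (S) or (M). Let $T=mN\log N$, let $\log N\le a\le N^{2/3}$, and set $w=10a$. Fix an integer $t\le T+1$. A site of level $k<t-w$ is vacant at time $t$ with probability at most $p(2a)$. For the other sites of $\cH(k_0)$ we use Lemma~\ref{lem-inner} and Corollary~\ref{cor-conc}, and the corollary also covers the outer counts. So we can take $\varepsilon=2e^{-ca}+(T+1)\,p(2a)$. For $N$ large, \eqref{union} becomes
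\[
p(a)\le N^C\big(e^{-ca}+p(2a)\big).
\]
Start from $a=\lceil C_1\log N\rceil$, and let $n=O(\log N)$ be the first integer with $2^na>N^{2/3}$. Theorem~\ref{theo-all} gives $p(2^na)\le\exp(-N^{1/4})$ for $N$ large. Hence
\[
p(a)\le\sum_{i=0}^{n-1}N^{C(i+1)-c\,2^iC_1}+N^{Cn}\exp(-N^{1/4}).
\]
This is at most $N^{-m}$ when $C_1$ and $N$ are large, which proves Theorem~\ref{theo-log}.\qed

\section{Long Times.}\label{sec-long}

From now on we assume (S).

\subsection{On the mixing of the species.}\label{sec-mix}

Different species have different exit measures. We show that these measures nearly agree on any function which varies little from one exit site of a path to the next.

Fix a realization of $(A_u)$ in $\cG_w[s,s']$. For a path $\gamma$, write $z_u=e(A_u,\gamma)$. For a complex function $U$ on the sites, write $\Delta_uU=U(z_u)-U(z_{u-})$, and define
\[
V(U)=\int\sum_{s<u\le s'}|\Delta_uU|\,d\mu,\qquad
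\cE(U)=\int\sum_{s<u\le s'}|\Delta_uU|^2\,d\mu.
\]
Let $\|U\|$ be the maximum of $|U|$ on $\cH(s'+w+1)\setminus A_s$.

\begin{lemma}\label{lem-mix}
We have
\begin{equation}\label{jumps}
\int\#\{u\in(s,s']:\ z_u\ne z_{u-}\}\,d\mu\le CwM(s'-s+w),
\end{equation}
and hence $V(U)^2\le CwM(s'-s+w)\,\cE(U)$. Moreover, for each species $j$,
\begin{equation}\label{one-block}
\int_s^{s'}\big|\omega^j_u(U)-\omega_u(U)\big|\,du\le w^C\big(V(U)+M\|U\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{jumps} is the sum of $\omega_{T_y-}(y)$ over the sites $y$ filled during $(s,s']$. There are at most $M(s'-s+2w+1)$ such sites. An explorer which leaves $A_{T_y-}$ at $y$ visits $y$ before level $Y(y)+2w+2$. By horizontal invariance, $\omega_{T_y-}(y)$ is therefore at most the mean number of visits of one explorer to level $Y(y)$ before level $Y(y)+2w+2$. This mean is at most $Cw$, which proves \eqref{jumps}. The bound on $V(U)$ follows by the Cauchy--Schwarz inequality.

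In \eqref{one-block}, the times $u<s+2w+3$ contribute at most $CwM\|U\|$. For a later time $u$, let $n=\lfloor u-w\rfloor$ and $u'=u-2w-3$. For a site $v$ of level $n$, let $\nu^j_v$ be the exit law of $A_u$ for species $j$ started at $v$, so that $\omega^j_u=\sum_v\nu^j_v$.

Let $v^*$ be a site outside $A_u$ which is closest to $v$. Its distance from $v$ is at most $2w+2$. By Lemma~\ref{lem-walk}(iii), $\nu^j_v(v^*)\ge w^{-C}$ for every species $j$. Hence, for any number $b$,
\[
\big|\nu^j_v(U)-U(v^*)\big|\le\nu^j_v(|U-b|)+|U(v^*)-b|\le w^C\,\nu^j_v(|U-b|).
\]
Level $n$ is empty at time $u'$. So $z_{u'}$ is determined by the path up to $\gamma^{(n)}$, and given this part of the path, $z_u$ has law $\nu^j_v$ with $v=\gamma^{(n)}$. We take $b=U(z_{u'})$ and integrate over $\mu^j$, using \eqref{uniform}:
\[
\Big|\omega^j_u(U)-\sum_vU(v^*)\Big|\le w^C\int|U(z_u)-U(z_{u'})|\,d\mu^j.
\]
The sum over $v$ does not depend on $j$. The integral over $u$ of the right side is at most $w^C(2w+3)V(U)/\alpha_j$. Since $\omega_u=\sum_j\alpha_j\omega^j_u$, this gives \eqref{one-block}.
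\end{proof}

We will apply the lemma to influences conditioned on $\cA$. Let $R$ be a bounded function of $(Z_u)_{u\ge t}$, where $t\ge s'$, and set
\[
\Psi(z)=E_{u,A_u,z}[R\mid\cA].
\]
This does not depend on the choice of the time $u\le t$ at which $z$ is vacant. By Lemma~\ref{lem-inv}, for each site $y$ filled before time $t$,
\begin{equation}\label{harmonic}
\int\ind\{z_{T_y-}=y\}\;\Delta_{T_y}\Psi\,d\mu=0.
\end{equation}
It follows that
\begin{equation}\label{energy}
u\mapsto\omega_u(\Psi)\text{ is constant on }[s,s'],\qquad
\cE(\Psi)=\omega_{s'}(|\Psi|^2)-\omega_s(|\Psi|^2)\le M\|\Psi\|^2.
\end{equation}

\subsection{On the loss of memory.}

Let $\Psi$ be associated with a count at time $t$, as in Section~\ref{sec-ld}. Let $\operatorname{osc}(u)$ be the oscillation of $\Psi$ on the set $\cH(u+w+1)\setminus A_u$.

\begin{lemma}\label{lem-osc}
There is an integer $\kappa$ such that the following holds for $N$ large and $w\le\log^2N$. If $s'=s+2\kappa N\le t-3w$, then on $\cG_w[s,s']$,
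\[
\operatorname{osc}(s)\le\tfrac45\operatorname{osc}(s').
\]
\end{lemma}

\begin{proof}
We work given $\cA$. A second-class explorer started in $\cH(s'+w+1)\setminus A_s$ lies in $\cH(s'+w+1)\setminus A_{s'}$ at time $s'$. So the values of $\Psi$ on the first set are averages of its values on the second. If $\operatorname{osc}(s')=0$, we are done. Otherwise, after an affine change of $R$, all these values lie in $[0,1]$ and $\operatorname{osc}(s')=1$.

Let $b=\omega_u(\Psi)/M$, which is constant by \eqref{energy}, and set
\[
\delta(u)=\sum_j\big|\omega^j_u(\Psi)/M-b\big|.
\]
By \eqref{energy} and Lemma~\ref{lem-mix}, $V(\Psi)\le CM\sqrt{wN}$ and $\int_s^{s'}\delta\le w^C\sqrt N$. The total variation of $\delta$ on $[s,s']$ is at most $CV(\Psi)/M$. Hence, if we cut $(s,s']$ into unit intervals $\mathcal I$,
\begin{equation}\label{delta-sum}
\sum_{\mathcal I}\sup_{\mathcal I}\delta\le w^C\sqrt N.
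\end{equation}

Start a second-class explorer at time $s$ from a site $z\in\cH(s+w+1)\setminus A_s$. Define $\cD$, $u$ and $\nu$ as in the proof of Proposition~\ref{prop-influence}, now with $h=\kappa N$. By \eqref{dichotomy}, $\cD$ has probability exactly $1/2$. If $\kappa$ is large, Lemma~\ref{lem-walk}(i) gives $\nu\ge\omega^j_u/(2M)$, where $j$ is the species of the current explorer. This part of $\nu$ accounts for a total probability $1/4$. Therefore
\[
0\le\Psi(z)-\tfrac12E\big[\omega^j_u(\Psi)/M\,;\cD\big]\le\tfrac34,
\]
and $\Psi(z)-b/4$ is within $E[\delta(u);\cD]$ of the interval $[0,3/4]$.

For $u$ to fall in a given unit interval, the trajectory must go down at least $h/2$ levels during that interval before it goes up $2w+4$ levels. This has probability at most $Cw/N$. By \eqref{delta-sum}, $E[\delta(u);\cD]\le w^C/\sqrt N$, which is less than $1/40$ for $N$ large.
\end{proof}

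\subsection{Proof of Theorem \ref{theo-long}.}

We choose a large $m'$, and then a large $C_1$. Set
\[
t=m'N\log N,\qquad a=\lceil C_1\log N\rceil,\qquad w=8a.
\]
Call a cluster \emph{thin} if it is contained in $\cH(4a)$. Under (S), the process started from $\cH(4a)$ has the law of a vertical translate of the process started from $\cH(0)$. A process started from a thin cluster lies between these two, by monotonicity. So Theorem~\ref{theo-log} gives, for any thin initial cluster and any starting time $s_0\in[0,4a]$,
\begin{equation}\label{apriori}
P\big(\cG_w[s_0,t]^c\big)\le2N^{-m'}.
\end{equation}

We first compare expectations. Let $F$ be a count at time $t$, as in Section~\ref{sec-ld}. If $A\cup\{z\}$ and $A\cup\{z'\}$ are thin, with $z,z'\notin A$, the expectations of $F$ for these two initial clusters differ by $\varphi_{s_0}(A,z)-\varphi_{s_0}(A,z')$. We apply Lemma~\ref{lem-osc} on successive time intervals and use \eqref{apriori}:
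\[
|\varphi_{s_0}(A,z)-\varphi_{s_0}(A,z')|\le(4/5)^{m'\log N/(3\kappa)}+2N^{-m'}.
\]
Two thin clusters with the same number of sites above level $0$ are joined by at most $4aM$ such exchanges. So, for $m'$ large, they give expectations of $F$ which differ by at most $1$.

Now fix a thin cluster $A$. Translate it by a uniform horizontal vector, and start the process from the result at time $s_0=|A\setminus\cH(0)|/M$. We are in the setting of Section~\ref{sec-fluct}, and we have just shown that $|E[F\mid\cF_{s_0}]-EF|\le1$. By Corollary~\ref{cor-conc} and \eqref{apriori},
\[
P(|F-EF|\ge a)\le\varepsilon:=2e^{-ca}+2tN^{-m'}.
\]
Each site of $\cH(k_0)$ is vacant at time $t$ with probability at most $\varepsilon$. This follows from \eqref{apriori} for levels below $t-w$, and from Lemma~\ref{lem-inner} for the others. By Lemma~\ref{lem-outer}, $A_t$ is a vertical translate of a thin cluster with probability at least $1-2Mt\varepsilon$. The horizontal translation of $A$ does not affect this probability.

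For $m'$ and $C_1$ large, we have proved the following. From any thin cluster, with probability at least $1-N^{-2m}$, the cluster is thin again, up to a vertical translation, after a time $t-s_0\ge2$. Meanwhile it always lies between two half-cylinders whose levels differ by $2w$. The dynamics commutes with vertical translations, so we may repeat this argument, and at most $N^m$ rounds cover the time interval $[0,N^m]$. Finally, $\cH(y)\subset A_u\subset\cH(y+2w)$ implies that the mean level of $A_u$ lies in $[y-1,y+2w]$. This proves the theorem.\qed

\section{Gaussian Fluctuations.}\label{sec-gauss}

We prove Theorem~\ref{theo-gauss}. By Theorem~\ref{theo-log}, we can choose one integer $w$ of order $\log N$ such that $\cG=\cG_w[0,N\log N]$ has probability tending to $1$. Fix $\bk\ne0$ and $\tau>0$, and set
\[
t=\tau N,\qquad\theta=2\pi\bk/N,\qquad F=\sum_{z\in A_t\setminus\cH(0)}e^{i\theta\cdot X(z)}.
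\]
Constants may now depend on $\bk$ and $\tau$. An extra site changes $F$ by $R=e^{i\theta\cdot X(Z_t)}$. Let $\varphi$ and $\Psi$ be associated with this $R$, so that $\varphi_s(A_s,z)=E[\Psi(z)\mid\cF_s]$. By horizontal invariance, $EF=0$ for $N$ large. If $\widetilde{\mathcal N}$ denotes the compensated Poisson process of explorers, we thus have
\begin{equation}\label{representation}
F=\int_0^t\!\!\int\varphi_s\big(A_{s-},e(A_{s-},\gamma)\big)\,\widetilde{\mathcal N}(ds,d\gamma).
\end{equation}

\subsection{The influence of an explorer on a Fourier mode.}

With $q_j$ as in Lemma~\ref{lem-walk}(ii), let $q=\sum_j\alpha_jq_j$ and
\[
\Phi(z)=\exp\big(i\theta\cdot X(z)-q\,(t-Y(z))\big).
\]

\begin{proposition}\label{prop-mode}
On $\cG$, for all $s\le t$, we have $\omega_s(|\Psi-\Phi|^2)\le w^CM/\sqrt N$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec-mix} on the interval $[s,t]$. Both $\|\Psi\|$ and $\|\Phi\|$ are bounded.

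\paragraph{One jump.} Let $H_j(z)=e^{i\theta\cdot X(z)+q_jY(z)}$. By the definition of $q_j$, for any $n\ge Y(z)$, the value $H_j(z)$ is the mean of $H_j$ at the site where a walk of species $j$ started at $z$ first reaches level $n$. Suppose that such a walk starts at $y$ and is stopped at a site $y'$, no later than its first visit to level $Y(y)+3w$, and that $|Y(y')-Y(y)|\le3w$. Then $Q=H_j(y')/H_j(y)$ has mean $1$ and modulus $1+O(w/N)$. Hence
\begin{equation}\label{local}
E|Q-1|^2=E|Q|^2-1=O(w/N).
\end{equation}
We apply this to the jump from a site $y=z_{T_y-}$ to $y'=z_{T_y}$. Writing $\Delta$ for increments across this jump, we have
\[
\frac{\Phi(y')}{\Phi(y)}=Q\,e^{(q-q_j)\Delta Y}
=Q+(q-q_j)\,\Delta Y+O\Big(\frac wN|Q-1|+\frac{w^2}{N^2}\Big).
\]
So, for species $j$,
\begin{equation}\label{one-jump}
E|\Delta\Phi|^2=O(w/N),\qquad
E\big[\Delta\Phi-(q-q_j)\,\Phi(y)\,\Delta Y\big]=O\big((w/N)^{3/2}\big).
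\end{equation}

\paragraph{An energy inequality.} Let $\Theta=\Psi-\Phi$ and $U=\overline\Theta\,\Phi$. By \eqref{energy}, \eqref{jumps} and \eqref{one-jump}, we have $\cE(U)\le Cw^2M$, and therefore $V(U)\le w^CM\sqrt N$.

By convexity, $\Delta_u|\Theta|^2\ge2\operatorname{Re}\big(\overline\Theta(z_{u-})\,\Delta_u\Theta\big)$. We sum over $u\in(s,t]$ and integrate over $\mu$. The terms containing $\Delta_u\Psi$ vanish by \eqref{harmonic}. For those containing $\Delta_u\Phi$, we use \eqref{one-jump} and \eqref{jumps}. We obtain
\begin{equation}\label{main-energy}
\omega_s(|\Theta|^2)\le\omega_t(|\Theta|^2)+2\operatorname{Re}\sum_j\alpha_j(q-q_j)\,S_j+\frac{w^CM}{\sqrt N},
\end{equation}
where
\[
S_j=\int\sum_{s<u\le t}U(z_{u-})\,\Delta_uY\,d\mu^j.
\]
An exit site $z$ of $A_t$ satisfies $\Psi(z)=e^{i\theta\cdot X(z)}$ and $|Y(z)-t|\le w+1$. So the first term on the right of \eqref{main-energy} is $O(Mw^2/N^2)$.

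\paragraph{Cancellation between the species.} For every path, $Y(z_u)=u+\eta_u$ with $|\eta_u|\le w+1$. An integration by parts gives
\begin{align*}
\sum_{s<u\le t}U(z_{u-})\,\Delta_uY
&=\int_s^tU(z_u)\,du+\int_s^tU(z_{u-})\,d\eta_u\\
&=\int_s^tU(z_u)\,du+O\Big(w+w\sum_{s<u\le t}|\Delta_uU|\Big).
\end{align*}
We integrate over $\mu^j$ and apply \eqref{one-block}:
\[
S_j=\int_s^t\omega_u(U)\,du+O\big(w^CM\sqrt N\big).
\]
The main term does not depend on $j$. Since $\sum_j\alpha_j(q-q_j)=0$ and $q-q_j=O(1/N)$, the sum in \eqref{main-energy} is $O(w^CM/\sqrt N)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-gauss}.}

Let $n(s)=\lfloor s-w\rfloor\vee0$, and define the deterministic function
\[
f(s,\gamma)=\ind\{s\le t\}\,\exp\big(i\theta\cdot X(\gamma^{(n(s))})-q\,(t-s)\big).
\]
On $\cG$, we apply \eqref{local} to the piece of the path from $\gamma^{(n(s))}$ to $z_s$. This gives $\int|\Phi(z_s)-f(s,\gamma)|^2d\mu=O(Mw/N)$ for $s\le t$. Outside $\cG$, we use $|\Psi|\le1$ and $|f|\le1$. With Proposition~\ref{prop-mode} and Jensen's inequality, we find, uniformly in $s\le t$,
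\[
E\int\big|\varphi_s(A_s,z_s)-f(s,\gamma)\big|^2d\mu\le E\int\big|\Psi(z_s)-f(s,\gamma)\big|^2d\mu=o(M).
\]
By \eqref{representation} and the isometry for compensated Poisson integrals,
\[
E\Big|F-\int f\,d\widetilde{\mathcal N}\Big|^2=o(MN)=o(N^d).
\]

It remains to find the joint limit of the variables $N^{-d/2}\int f\,d\widetilde{\mathcal N}$. The integrands are deterministic and bounded, and they are supported on a set of intensity $O(N^d)$. So all joint cumulants of order three or more tend to $0$. Let $f$ and $f'$ correspond to $(\bk,\tau)$ and $(\bk',\tau')$. By \eqref{uniform} and Lemma~\ref{lem-walk}(ii),
\[
N^{-d}\iint f\,\overline{f'}\,d\mu\,ds\ \longrightarrow\
\ind\{\bk=\bk'\}\int_0^{\tau\wedge\tau'}e^{-\lambda(\bk)(\tau-\sigma)-\overline{\lambda(\bk)}(\tau'-\sigma)}\,d\sigma.
\]
Changing $\bk$ into $-\bk$ conjugates $f$, so this determines all the covariances. They are those of the Gaussian family in Theorem~\ref{theo-gauss}.\qed

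\bigskip
\centerline{\large\bf APPENDIX}
\appendix

\section{Proof of Lemma \ref{lem-walk}}

We first prove (ii). The function $\chi_j$ is continuous, $\chi_j(0)=1$ and $|\chi_j|\le1$. So for small $\theta$ we can write $\chi_j(\theta)=e^{-q}$, where $q$ is small and $\operatorname{Re}q\ge0$. After a first step $(x,y)$, the walk still has $1-y$ levels to climb. Thus $\chi_j=\sum p_j(x,y)\,e^{i\theta\cdot x}\chi_j^{1-y}$, that is,
\[
\sum p_j(x,y)\,e^{i\theta\cdot x+qy}=1.
\]
Since $p_j$ is centered, Taylor's formula gives
\[
\sum p_j(x,y)\,(i\theta\cdot x+qy)^2=O(|\theta|^3+|q|^3).
\]
In particular $q=O(|\theta|)$. The left side is a quadratic polynomial in $q$. The covariance of $p_j$ is positive definite, so its two roots have opposite real parts of order $|\theta|$. Hence $q$ is within $O(|\theta|^2)$ of the root with positive real part. By \eqref{def-lambda}, this proves (ii).

It also shows that $|\chi_j(\theta)|\le e^{-c|\theta|}$ near $0$. The displacement charges every point of $\Z^{d-1}$, so $|\chi_j|<1$ on the rest of $[-\pi,\pi]^{d-1}$, and the bound holds on this whole cube. The displacement over $r$ levels has characteristic function $\chi_j^r$. By Fourier inversion on $\T$, the difference in (i) is at most
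\[
\frac1M\sum_{\bk\in\Z^{d-1}\setminus\{0\}}e^{-cr|\bk|/N}\le\frac CM\Big(\frac Nr\Big)^{d-1}=Cr^{1-d}.
\]

For (iii), let $v_i=z+2^{-i}(v-z)$ and $r_i=2^{-i}r$, so that $B(v_i,r_i)\subset B(v,r)$. By the invariance principle, a walk started in $B(v_i,r_i/4)$ enters $B(v_{i+1},r_{i+1}/4)$ before leaving $B(v_i,r_i)$ with probability at least $c$, as long as $r_i\ge C$. So, with probability at least $cr^{-C}$, the walk comes within a bounded distance of $z$ without leaving $B(v,r)$. From there, a bounded number of unit steps lead to $z$ inside the ball. We first move into the box with opposite corners $v$ and $z$, by steps which decrease the distances to both $v$ and $z$. We then follow a monotone path to $z$ in this box.

\section{On Example \ref{ex-memory}}

Since $d\ge3$, the lazy walk on $\T$ is at a given site after $n\ge1$ steps with probability at most $C(1/n+1/N^2)$. Its future increments are independent of its past and of the whole process $(W,Y)$.

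Suppose that the explorer stands $r$ levels below $z$, and let $\sigma$ be the number of steps it needs to reach level $Y(z)$. Given the past and $(W,Y)$, each later visit to this level is a visit to $z$ with probability at most $C(1/\sigma+1/N^2)$. Given $\sigma$, the mean number of visits to level $Y(z)$ before level $Y(z)+\ell$ is $2\ell$. Finally, $P(\sigma\le n)\le e^{-r^2/(2n)}$, so that $E[1/\sigma]\le C/r^2$. For $r\le N$, the probability in (M) is therefore at most $C\ell/r^2$.

\end{document}
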